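\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\e}{\varepsilon}
\newcommand{\IS}{\mathrm{IS}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ext}{Ext}

\title{Initial Segments of the Turing Degrees\\ without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Continuum Hypothesis, the ideals of the Turing degrees are up to isomorphism exactly the locally countable upper semilattices of size at most continuum. We show that this characterization is consistent with an arbitrarily large continuum, and that Martin's Axiom implies it for all semilattices of size less than continuum. The Open Coloring Axiom refutes it, and implies that the degrees are not isomorphic to a proper ideal of themselves.
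\end{abstract}

\section{Introduction}

\subsection{Intuitive presentation of results}

The Turing degrees order sets of integers by what they can compute. The initial segment problem asks which orderings can occur at the bottom of this structure, with no other degrees in between. Two restrictions are evident: there are only continuum many degrees, and each has only countably many predecessors. Thirty years of work, beginning with Spector's minimal degree \cite{Spector}, led to the theorem of Abraham and Shore \cite{AS} that there are no further restrictions on upper semilattices of size at most $\aleph_1$. This solves the problem if the Continuum Hypothesis holds. Groszek and Slaman \cite{GS} found a model of set theory in which the theorem fails at $\aleph_2$.

In this paper we go beyond $\aleph_1$. We show that the two evident restrictions can be the only ones however large the continuum is. We also find a new restriction, coming from moduli of continuity, which takes effect under strong forcing axioms.

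\subsection{Technical presentation of results}

Let $\IS$ be the statement that every locally countable upper semilattice (usl) with $0$, of size at most $\cc=2^{\aleph_0}$, is isomorphic to an initial segment of the Turing degrees $\D$. Lerman \cite{Lerman71} realized the finite usls as initial segments, and Lachlan and Lebeuf \cite{LL} the countable ones. Kjos-Hanssen \cite{KH} determined which lattices occur as principal ideals below $\mathbf 0'$. Abraham and Shore \cite{AS}, answering questions of Yates, realized the locally countable usls of size $\aleph_1$; so CH implies $\IS$. By \cite{GS} it is consistent, with $\cc$ arbitrarily large, that some locally finite usl of size $\aleph_2$ has no usl embedding into $\D$. We know of no earlier result, under any hypothesis, that realizes all locally countable usls of some size greater than $\aleph_1$. We shall prove the following.

\begin{enumerate}
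\item[(A)] Every locally countable usl of size less than $\mathfrak p$ is isomorphic to an initial segment of $\D$. Hence under Martin's Axiom (MA) this holds for all sizes less than $\cc$ (Theorem \ref{t:MA}).
\item[(B)] If $\kappa=\kappa^{<\kappa}$ is regular and uncountable, then some ccc forcing extension satisfies $\cc=\kappa$ and $\IS$ (Theorem \ref{t:con}).
\item[(C)] Under the Open Coloring Axiom (OCA), some locally finite lattice of size $\cc$ is not isomorphic to an initial segment of $\D$, and no proper initial segment of $\D$ is isomorphic to $\D$ (Theorem \ref{t:OCA}).
\end{enumerate}

OCA is consistent with $\mathrm{MA}+\cc=\aleph_2$, so the strict inequality in (A) cannot be weakened in ZFC. Applied to $\D\times\{0,1\}$, $\IS$ gives a proper initial segment isomorphic to $\D$. The existence of such a segment is therefore independent of $\mathrm{ZFC}+\neg\mathrm{CH}$. Together with the recent theorem that $\D$ is rigid \cite{OpenAI}, (C) shows that under OCA the identity is the only isomorphism from $\D$ onto an initial segment. Nothing else below depends on \cite{OpenAI}. We leave open whether $\IS$ is consistent with $\mathrm{MA}+\neg\mathrm{CH}$.

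All the recursion theory behind (A) and (B) is contained in one theorem of ZFC. To a sequence of finite semilattices, linked by partial homomorphisms, we associate a poset of \emph{threads}, which may have size $\cc$. Theorem \ref{t:threads} says that this poset is always isomorphic to an initial segment. What remains is to assign threads to the elements of a given usl, and this can be done with finite conditions.

Our tables and splitting argument are versions of those of J\'onsson \cite{Jonsson}, Pudl\'ak \cite{Pudlak}, Lerman \cite{Lerman83}, and Kjos-Hanssen and Shore \cite{KHS}. We reprove them because we need tables that contain all finite tables. The representation of homomorphisms and direct limits of finite lattices by maps of tables follows \cite{KH}, where one direct limit is represented; here continuum many overlapping ones are represented at once. The plan of the iteration in (B) comes from work on $\omega^\omega/\mathrm{fin}$ and $\mathcal P(\omega)/\mathrm{fin}$ by Laver \cite{Laver} and Baumgartner, Frankiewicz and Zbierski \cite{BFZ}. The sources for (C) are indicated in Section \ref{s:OCA}.

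\subsection{Conventions}

Every usl has a least element $0$, and usl homomorphisms preserve $0$ and $\vee$. An \emph{initial segment} of a poset is a downward closed subset. An \emph{ideal} of an usl is a nonempty initial segment closed under $\vee$. An initial segment of $\D$ that is order isomorphic to an usl is directed, hence an ideal. An usl is \emph{locally countable} (\emph{locally finite}) if each principal ideal $[0,a]$ is countable (finite).

Concatenation is denoted by $*$, and $\Phi_e$ is the $e$th Turing functional. The \emph{kernel} of a map $f$ is the relation $f(x)=f(y)$. ``Almost all'' means all but finitely many. In forcing, $q\le p$ means that $q$ extends $p$. By Bell's theorem \cite{Bell}, given fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset there is a filter meeting them all; MA implies $\mathfrak p=\cc$.

\section{Lattice representations}

\subsection{Tables and interpolants}

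In the first two subsections $K$ is a fixed finite lattice.

\begin{df}
A \emph{$K$-table} is a nonempty set $U$ with equivalence relations $\sim_k$, $k\in K$, such that $\sim_0$ is $U\times U$ and $\sim_{k\vee l}$ is the intersection of $\sim_k$ and $\sim_l$. Equivalently, for all $u,v\in U$ there is $s(u,v)\in K$ such that $u\sim_kv$ iff $k\le s(u,v)$. We do not require $\sim_1$ to be equality. A map between tables is a \emph{homomorphism} if it preserves each $\sim_k$, and an \emph{isometry} if it preserves $s$. A product of tables is a table under the coordinatewise relations.
\end{df}

\begin{lem}[Interpolation Lemma]\label{l:interp}
Let $U,V$ be finite $K$-tables, $u,v\in U$, $x,y\in V$, and $s(u,v)\le s(x,y)$. Then $V$ is a subtable of a finite table $V'$ for which there are isometries $f_1,f_2,f_3:U\to V'$ with
\begin{equation}\label{e:chain}
x\sim_1f_1(u),\quad f_1(v)\sim_1f_2(u),\quad f_2(v)\sim_1f_3(u),\quad f_3(v)\sim_1y.
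\end{equation}
\end{lem}
\begin{proof}
Let $V'$ be the disjoint union of four \emph{blocks}: $V$, with \emph{terminals} $x,y$, and three copies $f_i(U)$, with terminals $f_i(u),f_i(v)$. The four pairs in \eqref{e:chain} link the blocks in a cycle. Let $\sim_j$ on $V'$ be generated by these links and the relations $\sim_j$ within the blocks.

Consider the routes from $p$ to $q$ that repeat no point and take no two consecutive steps within one block. The \emph{value} of a route is the meet of $s$ over its steps within blocks. Thus $p\sim_jq$ iff some route has value at least $j$, and we must show that there is a route of greatest value.

Let $k=s(u,v)$, and let $\beta(p)=s(p,t)\wedge k$, where $t$ is a terminal of the block of $p$. This does not depend on $t$, since the two terminals are $\sim_k$-related. Every route from $p$ to $q$ has value at least $\beta(p)\wedge\beta(q)$, with equality if it crosses a copy of $U$ containing neither $p$ nor $q$.

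If $p,q$ are in the same block, every route except the direct one crosses such a copy. So the direct route has greatest value, and $s$ is unchanged on each block. If they are in different blocks there are two routes. Between them they cross the other two blocks, one of which is a copy of $U$. So one route has the least possible value, and the other has greatest value.
\end{proof}

\begin{df}\label{d:X}
Let $\Theta_0=\{0\}$. Obtain $\Theta_{i+1}\supseteq\Theta_i$ by applying Lemma \ref{l:interp} in turn to each table $U$ with at most $i+3$ points (up to isomorphism), all $u,v\in U$, and all $x,y\in\Theta_i$ with $s(u,v)\le s(x,y)$. We take $\Theta_i\subseteq\omega$, and the sequence to be recursive. Let
\[
X=X(K)=\prod_{i<\omega}\Theta_i,
\]
and let $S$ be the set of finite initial segments of members of $X$. For $x\in X$, let $x^{[k]}(i)$ be the least $y\in\Theta_i$ with $y\sim_kx(i)$. So $x\mapsto x^{[k]}$ is recursive and has kernel $\sim_k$.
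\end{df}

Since the $\Theta_i$ increase, $S$ is closed under concatenation. Taking $x=y$ in the definition, we see that every finite table has an isometry into almost every $\Theta_i$. Also each $k\in K$ equals $s(x,y)$ for some $x,y\in X$. Hence on $X$, the relation $\sim_k$ is contained in $\sim_l$ only if $l\le k$.

\subsection{Trees}

\begin{df}
A \emph{tree} is a recursive isometry $T:X\to X$. For $\rho\in S$, $\Ext_\rho$ is the tree $x\mapsto\rho*x$.
\end{df}

Trees are closed under composition, which takes the place of passing to a subtree.

\begin{lem}[Computation Lemma]\label{l:comp}
Let $f,g:X\to\omega^\omega$ be recursive, and suppose the kernel of $f$ is contained in the kernel of $g$. Then $g(x)\le_Tf(x)$ for all $x\in X$.
\end{lem}
\begin{proof}
Given $f(x)$ and $n$, search for $\ell$ and $v$ such that every $\rho\in S$ of length $\ell$ either makes $f$ disagree with $f(x)$ or makes $g$ converge to $v$ at $n$. The search succeeds by compactness, and $v=g(x)(n)$.
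\end{proof}

\begin{lem}[Splitting Lemma]\label{l:split}
Let $\Psi$ be a Turing functional such that the partial functions $\Psi(x)$ and $\Psi(y)$ are equal whenever $x\sim_1y$ in $X$. There is a tree $T$ such that either $\Psi(Tx)$ is total for no $x$, or $\Psi(Tx)$ is total for all $x$ and the kernel of $\Psi T$ is $\sim_z$ for some $z\in K$.
\end{lem}
\begin{proof}
\emph{Step 1. Totality.} If there are $\rho\in S$ and $n$ such that $\Psi(\rho*x)(n)$ diverges for all $x\in X$, take $T=\Ext_\rho$. Otherwise, given $n$ and finitely many strings in $S$, we can find one $\eta\in S$ which, appended to any of them, makes $\Psi$ converge at $n$; treat the strings one after another. So there is a recursive sequence $\eta_0,\eta_1,\ldots$ such that $\Psi$ is total on the range of the tree
\[
x\mapsto x(0)*\eta_0*x(1)*\eta_1*\cdots.
\]
Composing with this tree, we may assume that $\Psi$ is total on $X$.

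\emph{Step 2. Choice of $z$.} Call $k$ \emph{silent at $\rho\in S$} if $\Psi(\rho*x)=\Psi(\rho*y)$ whenever $x\sim_ky$ in $X$. Then $1$ is silent everywhere, and if $k$ is silent at $\rho$ then it is silent at $\rho*\rho'$ for all $\rho'\in S$.

If $k$ and $l$ are silent at $\rho$, then $k\wedge l$ is silent at $\rho*0$. To see this, let $U=\{u,w,v\}$ be the table with $s(u,w)=k$, $s(w,v)=l$ and $s(u,v)=k\wedge l$. Given $x\sim_{k\wedge l}y$ in $X$, apply \eqref{e:chain} to $U$ in each coordinate. This gives a finite chain from $x$ to $y$ in $\prod_i\Theta_{i+1}$ whose consecutive members are related by $\sim_k$ or $\sim_l$. Prefixing $0$ gives such a chain in $X$, so $\Psi(\rho*0*x)=\Psi(\rho*0*y)$.

Let $z$ be minimal among the elements that are silent at some $\rho$, and replace $\Psi$ by $\Psi\Ext_\rho$ for such a $\rho$. Now $z$ is silent at $\emptyset$, and by minimality no $k\not\ge z$ is silent anywhere.

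\emph{Step 3. Splitting.} Let $U_m=\prod_{i<m}\Theta_i$. We build a recursive sequence of isometries $g_m$, from $U_m$ to the strings in $S$ of some length $\ell_m\ge m$, such that $g_{m+1}(u)$ extends $g_m(u\res m)$ and
\begin{equation}\label{e:split}
u\not\sim_zv\ \Longrightarrow\ \Psi(g_m(u))\text{ and }\Psi(g_m(v))\text{ are incompatible.}
\end{equation}
Then $Tx=\bigcup_mg_m(x\res m)$ is a tree. By \eqref{e:split} and the silence of $z$, the kernel of $\Psi T$ is $\sim_z$.

Let $g_0(\emptyset)=\emptyset$. Given $g_m$, put $U=U_{m+1}$ and begin with the isometry $g(w)=g_m(w\res m)*w(m)*0^r$, where $r$ makes the length at least $|U|$. We treat the pairs $u\not\sim_zv$ in $U$ one at a time, each time appending a homomorphism to $g$. This keeps $g$ an isometry.

Let $\ell$ be the current length and $Y=\prod_i\Theta_{\ell+i}$. For $x\in Y$ put $A(x)=\Psi(g(u)*x)$ and $B(x)=\Psi(g(v)*x)$. We claim that $A(f(u))\ne B(f(v))$ for some homomorphism $f:U\to Y$.

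Suppose not. Constant maps are homomorphisms, so $A=B$. Hence $A(f(u))=A(f(v))$ for every homomorphism $f$. Since $k=s(u,v)\not\ge z$ is not silent at $g(u)$, there are $x\sim_ky$ in $X$ with $A(x)\ne A(y)$. We have $x(i),y(i)\in\Theta_{\ell+i-1}$ and $|U|\le\ell$. So Definition \ref{d:X}, applied in each coordinate, gives homomorphisms $f_1,f_2,f_3:U\to Y$ satisfying \eqref{e:chain}. Then $A(x)=A(y)$, a contradiction.

A finite truncation of $f$ witnesses the claim, so we can find one by search. Replace $g$ by $w\mapsto g(w)*f(w)$ for this truncation. When all pairs have been treated, let $g_{m+1}=g$.
\end{proof}

\subsection{Representations of overlapping homomorphisms}

We now work with meet-semilattices that have a least element and finite principal ideals. In these, every bounded set has a join. If $K$ is a finite one, adding a new greatest element gives a lattice $K^+$.

\begin{df}
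A \emph{transition} from $K$ to $K'$ is a map $\e$ from a principal ideal $[0,a]$ of $K$ into $K'$ that preserves $0$ and $\vee$. A set of transitions is \emph{coherent} if, whenever two members $\e,\e'$ satisfy $\e(d)=\e'(d)$, they agree on $[0,d]$.

A \emph{template} is a sequence $\langle K_n,E_n\mid n<\omega\rangle$, where $K_n$ is a finite meet-semilattice and $E_n$ is a coherent set of transitions from $K_n$ to $K_{n+1}$, closed under restriction to principal ideals. It need not be recursive.
\end{df}

\begin{df}[Threads]
A \emph{thread} of a template is a sequence $a=\langle a_n\mid n\ge m\rangle$, with $a_n\in K_n$, such that for each $n\ge m$ some $\e\in E_n$ has $\e(a_n)=a_{n+1}$. By coherence the restriction $\e^a_n$ of $\e$ to $[0,a_n]$ is unique. A \emph{path} is a finite sequence $\langle a_m,\ldots,a_n\rangle$, $m\le n$, with the same property. We identify threads that are eventually equal, and put
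\[
b\le a\quad\text{iff}\quad\text{for almost all $n$, }\ b_n\le a_n\text{ and }\e^a_n(b_n)=b_{n+1}.
\]
\end{df}

By coherence this is a partial order. The threads below $a$ form the direct limit of the finite lattices $[0,a_n]$ along the homomorphisms $\e^a_n$. Write $X_n=X(K_n^+)$.

\begin{lem}[Homomorphism Lemma]\label{l:hom}
There are recursive maps $\sigma_\e:X_{n+1}\to X_n$, for $\e\in E_n$, such that whenever $\e,\e'\in E_n$ and $\e(d)=\e'(d)$,
\[
\sigma_\e(x)\sim_d\sigma_{\e'}(y)\quad\text{iff}\quad x\sim_{\e(d)}y.
\]
\end{lem}
\begin{proof}
Let $\Theta_i$ and $\Theta_i'$ be the tables for $K_n^+$ and $K_{n+1}^+$. For distinct points of $E_n\times\Theta_i'$, put $(\e,p)\sim_d(\e',q)$ iff
\[
d\in\dom\e\cap\dom\e',\quad\e(d)=\e'(d),\quad\text{and}\quad p\sim_{\e(d)}q.
\]
This gives equivalence relations $\sim_d$. For two given points, the set of such $d$ contains $0$, is downward closed by coherence, and is closed under joins because $\e$ and $\e'$ preserve joins. So $E_n\times\Theta_i'$ is a $K_n^+$-table.

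Choose recursively $j(0)<j(1)<\cdots$ and isometries $\iota_i:E_n\times\Theta_i'\to\Theta_{j(i)}$. Let $\sigma_\e(x)$ have the value $\iota_i(\e,x(i))$ at $j(i)$, and $0$ elsewhere.
\end{proof}

\section{The threads form an initial segment}

\begin{thm}\label{t:threads}
The poset of threads of any template is isomorphic to an initial segment of $\D$ consisting of hyperimmune-free degrees.
\end{thm}

\subsection{Construction}

We choose a tree $T_n$ on $X_n$ by recursion on $n$, and put $h_\e=T_n\sigma_\e$ for $\e\in E_n$. Since $T_n$ is an isometry, Lemma \ref{l:hom} holds with $h_\e$ in place of $\sigma_\e$. For a path $\pi=\langle a_m,\ldots,a_n\rangle$ with transitions $\e_m,\ldots,\e_{n-1}$, define
\[
\Gamma_\pi(x)=(h_{\e_m}\cdots h_{\e_{n-1}}x)^{[a_m]}\qquad(x\in X_n).
\]
This map is recursive, has kernel $\sim_{a_n}$, and depends only on the $T_j$ with $j<n$.

We choose $T_n$ to meet the following finitely many requirements, where $e\le n$ and $\pi,\pi'$ are paths ending in elements $k,k'$ of $K_n$.
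\begin{enumerate}
\item[(R1)] Either $\Phi_e\Gamma_\pi T_n(x)$ is total for no $x$, or it is total for all $x$ and $\Phi_e\Gamma_\pi T_n$ has kernel $\sim_z$ for some $z\le k$.
\item[(R2)] If $k'\not\le k$, then $\Phi_e\Gamma_\pi T_n(x)\ne\Gamma_{\pi'}T_n(y)$ for all $x,y\in X_n$.
\end{enumerate}
Each requirement persists when the tree is composed on the right with another tree, so we can meet them one at a time. Lemma \ref{l:split} gives (R1), and $z\le k$ because the kernel contains $\sim_k$.

For (R2), let the current tree $T$ satisfy (R1). We may assume that $\Phi_e\Gamma_\pi T$ is total. Choose $x\sim_kx'$ with $x\not\sim_{k'}x'$. Then $\Phi_e\Gamma_\pi T$ has the same value at $x$ and $x'$, and $\Gamma_{\pi'}T$ does not. So at one of these points, say $x$, the two outputs differ at some argument. Both values at that argument are determined by some $\rho\subset x$. Replace $T$ by $T\Ext_\rho$.

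Finally fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. For a thread $a=\langle a_n\mid n\ge m\rangle$ and $n\ge m$, use the compactness of $X_n$ to define
\[
x^a_n=\lim_{r\to\mathcal U}h_{\e^a_n}h_{\e^a_{n+1}}\cdots h_{\e^a_{r-1}}(0^\omega),\qquad g_a=(x^a_m)^{[a_m]}.
\]
\textbf{End of construction.}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{t:threads}]
By continuity, $x^a_n=h_{\e^a_n}(x^a_{n+1})$. So $x^a_n$ is in the range of $T_n$, and $g_a=\Gamma_\pi(x^a_n)$ for $\pi=\langle a_m,\ldots,a_n\rangle$. By the Computation Lemma,
\begin{equation}\label{e:ga}
g_a\equiv_T(x^a_n)^{[a_n]}\qquad(n\ge m).
\end{equation}
As $x^a_n$ depends only on $\langle a_j\mid j\ge n\rangle$, eventually equal threads receive the same degree.

\emph{Order is preserved.} Suppose $b_j\le a_j$ and $\e^a_j(b_j)=b_{j+1}$ for all $j\ge n$. By Lemma \ref{l:hom} and downward induction from $r$, the $r$th approximations to $x^a_n$ and $x^b_n$ are $\sim_{b_n}$-related. This relation is closed, so $x^a_n\sim_{b_n}x^b_n$. Hence by \eqref{e:ga},
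\begin{equation}\label{e:gb}
g_b\equiv_T(x^a_n)^{[b_n]}\le_Tg_a.
\end{equation}

\emph{The range is downward closed.} Suppose $\Phi_e(g_a)$ is total. Take $n\ge e,m$ and write $x^a_n=T_ny$. By (R1), $\Phi_e\Gamma_\pi T_n$ is total and has kernel $\sim_z$ for some $z\le a_n$. The map $x\mapsto(T_nx)^{[z]}$ has the same kernel, so
\[
\Phi_e(g_a)=\Phi_e\Gamma_\pi T_n(y)\equiv_T(x^a_n)^{[z]}.
\]
Let $b$ be the thread with $b_n=z$ and $b_{j+1}=\e^a_j(b_j)$. Then $b\le a$, and $\Phi_e(g_a)\equiv_Tg_b$ by \eqref{e:gb}. Moreover a total recursive functional on $X_n$ has a recursive bound. So $g_a$ has hyperimmune-free degree.

\emph{Order is reflected.} Suppose $g_b\le_Tg_a$. We have just seen that $g_b\equiv_Tg_c$ for some $c\le a$. If $b\ne c$, then by symmetry we may assume that $b_n\not\le c_n$ for infinitely many $n$. Then (R2) gives $\Phi_e(g_c)\ne g_b$ for every $e$, a contradiction. So $b=c\le a$.
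\end{proof}

\section{Labelling constructions}

\subsection{A universal template}

We build a meet-semilattice $M$ and a set $E$ of transitions from $M$ to itself, starting with $M=\{0\}$ and its identity map. Each element is given a \emph{level} and a \emph{depth}, both $0$ for the element $0$. Let $K_n$ be the set of elements of level at most $n$, and $K_n^i$ the set of those among them of depth at most $i$.

\begin{df}
Let $n\ge1$ and $k\in M$. A \emph{request at level $n$ over $k$} is a pair $(C,F)$ such that
\begin{enumerate}
\item $C$ is a lattice having $[0,k]$ as an ideal, and $|C|\le2^n\,|[0,k]|$;
\item $F$ is a coherent set of transitions from $K_{n-1}$ to $C$;
\item if $\e\in F$ and $\e(d)\le k$, then $\e\res[0,d]\in E$.
\end{enumerate}
\end{df}

The construction has rounds $(n,i)$, $1\le i\le n$, in lexicographic order. In round $(n,i)$ consider each $k\in K_n^{i-1}$ and each request $(C,F)$ at level $n$ over $k$, up to isomorphism over $[0,k]$. There are finitely many. For each, attach a fresh copy of $C$ to $M$ along $[0,k]$, with no order relations other than those implied by transitivity. The new elements get level $n$ and depth $i$. Add to $E$ the members of $F$, the identity maps on the new principal ideals, and the restrictions of all these maps to principal ideals.

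\begin{lem}[Extension Lemma]\label{l:ext}
$M$ is a meet-semilattice, the sets $K_n^i$ are finite initial segments of $M$, and $E$ is coherent. If $1\le i\le n$, $k\in K_n^{i-1}$, and $(C,F)$ is a request at level $n$ over $k$, then $C$ can be identified, over $[0,k]$, with a principal ideal of $K_n^i$ in such a way that $F\subseteq E$.
\end{lem}
\begin{proof}
Attaching $C$ puts nothing new below an old element. The meet of $c\in C$ with an old element $d$ is $(c\wedge k)\wedge d$. This gives the first two claims.

By clause 3, if a transition $\e$ with domain $[0,a]$ enters $E$ in some round, then $\e(a)$ was created in that round. So whether $(C,F)$ is a request over $k$ is settled once $k$ has been created, which gives the last claim.

Finally such an $\e$ is determined by $a$ and $\e(a)$. Either $a$ is new and $\e$ is an identity map, or $a\in K_{n-1}$ and $\e$ comes from the coherent set $F$ belonging to the copy that contains $\e(a)$. As $E$ is closed under restriction, it is coherent.
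\end{proof}

Let $E_n$ consist of the members of $E$ that are transitions from $K_n$ to $K_{n+1}$. From now on, threads are threads of the template $\langle K_n,E_n\rangle$.

\subsection{Definition of conditions}

\begin{df}
A \emph{presentation} is a finite set $A$ of \emph{generators} with a set $R$ of \emph{relations} $(c,B)$, where $c\in A$ and $\emptyset\ne B\subseteq A$. The relation $(c,B)$ is read as $c\le\bigvee B$. A set $D\subseteq A$ is \emph{closed} if $c\in D$ whenever $(c,B)\in R$ and $B\subseteq D$. The lattice $C(A,R)$ of closed sets is the usl presented by $(A,R)$, the generator $x$ corresponding to the closure $\cl\{x\}$.
\end{df}

\begin{df}[Conditions]\label{d:cond}
A \emph{condition} $p$ consists of a presentation $(A^p,R^p)$, a \emph{length} $N=N^p$, a \emph{margin} $m=m^p\le N$, and \emph{labels} $x_n\in K_n$ for $x\in A^p$ and $n\le N$. We require that there be an isomorphism from $C(A^p,R^p)$ onto a principal ideal of $K_N^{N-m}$ taking each $\cl\{x\}$ to $x_N$.

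We put $q\le p$ if $A^q\supseteq A^p$, $R^q\supseteq R^p$, $N^q\ge N^p$, $m^q\ge m^p$, the labels of $q$ extend those of $p$, and the following hold whenever $N^p<n\le N^q$.
\begin{enumerate}
\item[(O1)] The labels $x_n$, $x\in A^p$, have an upper bound in $K_n^{n-m^p}$ and satisfy the relations $R^p$.
\item[(O2)] Some $\e\in E$ has $\e(x_{n-1})=x_n$ for all $x\in A^p$.
\end{enumerate}
\end{df}

This relation is transitive. The margin is a promise to leave some depth unused, so that more generators can be placed on top of the given ones.

Since $E$ contains the identity maps, any condition can be \emph{prolonged} by repeating its last labels. Call $p$ \emph{loose} if $|A^p|\le N^p$ and $p$ remains a condition when its margin is raised by $1$. Every condition has a loose prolongation.

If $Y\subseteq A^p$ is closed, $p\res Y$ is obtained by keeping only the generators in $Y$ and the relations $(c,B)$ with $B\subseteq Y$. Its lattice is the ideal of $C(A^p,R^p)$ below $Y$. So $p\res Y$ is a condition, and $p\le p\res Y$.

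\subsection{Properties of conditions}

\begin{lem}[Amalgamation Lemma]\label{l:amalg}
\leavevmode
\begin{enumerate}
\item[(i)] Any presentation containing that of a condition $p$ is the presentation of an extension of $p$.
\item[(ii)] Suppose $p_1,\ldots,p_r$ have the same length and give the same labels to common generators. Suppose also that, for all $i,j$, every relation $(c,B)$ of $p_j$ with $B\subseteq A^{p_i}$ is a relation of $p_i$. Then $p_1,\ldots,p_r$ have a common extension whose presentation is the union of theirs.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) let $r=1$ and $p_1=p$. In either case let $(A,R)$ be the desired presentation and $C=C(A,R)$. Prolong the $p_i$ to a common length $N\ge|A|$. The homomorphism $D\mapsto\cl(D)$ from $C(A^{p_i},R^{p_i})$ to $C$ gives a transition $\e_i$ from $K_N$ to $C$, with $\e_i(x_N)=\cl\{x\}$. It sends only $0$ to $0$.

The set $F=\{\e_1,\ldots,\e_r\}$ is coherent. This is trivial in (i). In (ii), the hypothesis implies that a subset of $A^{p_i}$ is closed under $R^{p_i}$ iff it is closed under $R$. So if $\e_i(d)=\e_j(d)=D$, then $D\subseteq A^{p_i}\cap A^{p_j}$. On $[0,d]$, both maps are then inverse to the map taking each closed $D'\subseteq D$ to $\bigvee_{x\in D'}x_N$.

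Thus $(C,F)$ is a request at level $N+1$ over $0$. By Lemma \ref{l:ext}, identify $C$ with a principal ideal of $K^1_{N+1}$. Put $x_{N+1}=\cl\{x\}$, give new generators the label $0$ at earlier levels, and take the largest of the margins.
\end{proof}

\begin{lem}[Reduction Lemma]\label{l:red}
Let $p$ be loose, let $Y\subseteq A^p$ be closed, and let $p^*$ be $p\res Y$ with its margin raised by $1$. If $q\le p^*$ and $A^q\cap A^p=Y$, then $p$ and $q$ have a common extension whose presentation is the union of theirs.
\end{lem}
\begin{proof}
Put $N=N^p$, $m=m^p$ and $Z=A^p-Y$. For $N\le n\le N^q$, let $b_n=\bigvee_{y\in Y}y_n$ and $B_n=[0,b_n]$, using the labels of $q$. Since $q\le p^*$, we have $b_n\in K_n^{n-m-1}$.

Let $C_n$ be the usl obtained from $B_n$ by freely adjoining the generators $Z$ subject to $R^p$, where each $y\in Y$ is read as $y_n$. Concretely, $C_n$ consists of the pairs $(d,D)\in B_n\times\mathcal P(Z)$ such that
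\[
\{y\in Y\mid y_n\le d\}\cup D\quad\text{is closed under }R^p,
\]
ordered coordinatewise. Every $(d,\emptyset)$ is such a pair, because $Y$ is closed and the $y_n$ satisfy the relations of $p\res Y$. So $B_n$ is an ideal of $C_n$, it contains no generator from $Z$, and $|C_n|\le2^n|B_n|$.

We identify $C_n$ with a principal ideal of $K_n^{n-m}$, over $B_n$, by induction on $n$. For $n=N$ we have $C_N\cong C(A^p,R^p)$, and we use the labels of $p$. For $n>N$, (O2) gives $\e\in E$ from $B_{n-1}$ to $B_n$ with $\e(y_{n-1})=y_n$ for $y\in Y$. It extends to a homomorphism $\e':C_{n-1}\to C_n$ fixing the generators from $Z$. Each element of $C_{n-1}-B_{n-1}$ lies above one of these generators, so it is mapped outside $B_n$. Hence $(C_n,\{\e'\})$ is a request at level $n$ over $b_n$, and Lemma \ref{l:ext} applies with $i=n-m$. For $z\in Z$, let $z_n$ be the corresponding element of $C_n$.

Now let $Y'$ be the closure of $Y$ under $R^q$, and $R'$ the set of relations of $q\res Y'$. At level $n=N^q$ we have $B_n\cong C(Y',R')$, so $C_n\cong C(Y'\cup Z,R'\cup R^p)$. We therefore have a condition $p'\le p$ with this presentation, length $N^q$ and margin $m$, whose labels on $Y'$ are those of $q$.

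A relation $(c,B)$ of $p'$ with $B\subseteq A^q$ is in $R'$ or is a relation of $p\res Y$; either way it is in $R^q$. A relation $(c,B)$ of $q$ with $B\subseteq A^{p'}$ is in $R'$. So Lemma \ref{l:amalg}(ii) applies to $p'$ and $q$.
\end{proof}

\begin{lem}[Embedding Lemma]\label{l:emb}
Let $L$ be an usl. Let $\G$ be a set of conditions, of unbounded lengths, any two of which have a common extension in $\G$. Suppose that the generators occurring in $\G$ are exactly the nonzero elements of $L$, and that the relations occurring in $\G$ are exactly those true in $L$. Then $L$ is isomorphic to an initial segment of $\D$.
\end{lem}
\begin{proof}
For $x\ne0$, $\G$ determines labels $x_n$ for all $n$. By (O2) a tail of this sequence is a thread $\hat x$. Let $\hat0$ be the thread with all terms $0$, which is the least thread. By Theorem \ref{t:threads} it suffices to show that $x\mapsto\hat x$ is an isomorphism onto an initial segment of the threads.

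Let $x,y\ne0$. If $x\le y$, then some $p\in\G$ has the relation $(x,\{y\})$, and $\hat x\le\hat y$ by (O1) and (O2). Conversely suppose $\hat x\le\hat y$. Choose $p\in\G$ containing $x,y$, of length $N$ so large that $x_N\le y_N$. Then $x\in\cl\{y\}$ in $C(A^p,R^p)$. As the relations of $p$ are true, $x\le y$. Also $\hat x\ne\hat0$, since $x_N\ne0$ for all such $N$.

Now let $d\le\hat y$ be any thread. Choose $p\in\G$ containing $y$, of length $N$ so large that $d_n\le y_n$ and $\e^{\hat y}_n(d_n)=d_{n+1}$ for all $n\ge N$. By Definition \ref{d:cond}, $d_N=\bigvee_{x\in B}x_N$ for some $B\subseteq A^p$. At each later level, the transition given by (O2) for $p$ agrees with $\e^{\hat y}_n$ on $[0,y_n]$, by coherence. So by induction $d_n=\bigvee_{x\in B}x_n$ for all $n\ge N$.

If $B=\emptyset$ then $d=\hat0$. Otherwise let $b=\bigvee B$ in $L$. The relations $(b,B)$ and $(x,\{b\})$, for $x\in B$, occur in $\G$. So $b_n=d_n$ for almost all $n$, that is, $d=\hat b$.
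\end{proof}

\subsection{Martin's Axiom}

\begin{thm}\label{t:MA}
Every locally countable usl $L$ of size less than $\mathfrak p$ is isomorphic to an initial segment of $\D$.
\end{thm}
\begin{proof}
Let $\PP$ consist of the conditions $p$ such that $A^p\subseteq L-\{0\}$ and $R^p$ is the set of all true relations on $A^p$. By Lemma \ref{l:amalg}(i) and prolongation, the conditions containing a given generator, or having at least a given length, are dense. By Bell's theorem and Lemma \ref{l:emb}, it suffices to show that $\PP$ is $\sigma$-centered.

For $p\in\PP$ and nonempty $B\subseteq A^p$, put
\[
f_p(B)=\Bigl(A^p\cap[0,\textstyle\bigvee B],\ \langle x_n\mid x\in B,\ n\le N^p\rangle\Bigr).
\]
For a fixed $B$ there are only countably many possible values, because $L$ is locally countable. A product of at most $\cc$ countable discrete spaces is separable. So there are countably many functions on the nonempty finite subsets of $L-\{0\}$ such that each $f_p$ is contained in one of them.

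Suppose $p$ and $q$ have the same length, and $f_p$ and $f_q$ are contained in the same function. Then their labels agree on common generators. If $(c,B)\in R^q$ and $B\subseteq A^p$, then
\[
c\in A^q\cap[0,\textstyle\bigvee B]=A^p\cap[0,\textstyle\bigvee B],
\]
so $(c,B)\in R^p$. By parts (ii) and (i) of Lemma \ref{l:amalg}, finitely many such conditions have a common extension in $\PP$.
\end{proof}

\section{Initial segments of size continuum}

We shall build, by forcing, one usl that has all the others as ideals, and label it as it grows.

\begin{lem}\label{l:push}
Let $L$ and $L'$ be locally countable usls whose intersection $J$ is a common ideal. There is a locally countable usl of size at most $|L|+|L'|+\aleph_0$ having both $L$ and $L'$ as ideals.
\end{lem}
\begin{proof}
Call $H\subseteq L\cup L'$ \emph{good} if $H\cap L$ is an ideal of $L$ and $H\cap L'$ is an ideal of $L'$. Intersections of good sets are good, so the finitely generated good sets form an usl under inclusion. Each of them is countable, so this usl is locally countable. Since $J$ is an ideal of $L'$, the good subsets of $L$ are exactly the ideals of $L$. The finitely generated ones are the principal ideals. Hence $a\mapsto[0,a]$ embeds $L$ as an ideal, and likewise $L'$.
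\end{proof}

\subsection{Construction}

Fix a regular uncountable $\kappa=\kappa^{<\kappa}$. The generators are the pairs $(\beta,\xi)\in\kappa\times\kappa$, and $\beta$ is called the \emph{stage} of $(\beta,\xi)$. The stage of a relation $(c,B)$ is the greatest stage of a member of $B$. The relation is \emph{stratified} if the stage of $c$ is no greater than this.

If all relations of $p$ are stratified, then $A^p\cap(\beta\times\kappa)$ is closed, and we write $p\res\beta$ for the restriction of $p$ to it. Note that $q\le p$ implies $q\res\beta\le p\res\beta$.

We define posets $\PP_\alpha$, $\alpha\le\kappa$, and names for locally countable usls $L_\alpha$ by recursion. The universe of $L_\alpha$ is $\{0\}\cup(\alpha\times\kappa)$, and $L_\alpha$ is an ideal of every later $L_\beta$. At limits we take unions. The usl $L_{\beta+1}$ is given by a $\PP_\beta$-name.

\begin{df}
$\PP_\alpha$ consists of the conditions $p$, with generators in $\alpha\times\kappa$ and with stratified relations, such that for each $\beta<\alpha$,
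\begin{enumerate}
\item $p\res\beta\in\PP_\beta$, and
\item $p\res\beta$ forces in $\PP_\beta$ that every relation of $p$ of stage $\beta$ is true in $L_{\beta+1}$.
\end{enumerate}
\end{df}

The $\PP_\alpha$ increase, take unions at limits, and have size at most $\kappa$. Lemma \ref{l:iter} below is proved along with the recursion, and justifies regarding $\PP_\beta$-names as $\PP_\alpha$-names for $\beta<\alpha$.

A \emph{task} is a pair $(J,J')$, where $J'$ is a locally countable usl of size less than $\kappa$, $J$ is an ideal of $J'$, $J\subseteq\{0\}\cup(\kappa\times\kappa)$, and $J'-J\subseteq\kappa$. As the $\PP_\alpha$ are ccc and $\kappa^{<\kappa}=\kappa$, there are only $\kappa$ nice names for tasks. By the usual bookkeeping, each nice $\PP_\alpha$-name for a task, $\alpha<\kappa$, is considered at cofinally many stages $\beta\ge\alpha$.

At stage $\beta$, if the task considered is $(J,J')$ and $J$ is an ideal of $L_\beta$, apply Lemma \ref{l:push} to $L_\beta$ and $J'$. Otherwise keep $L_\beta$. Take the product of the result with the lattice of finite subsets of $\kappa$, so that there are exactly $\kappa$ new elements. Rename these as $\{\beta\}\times\kappa$ to obtain $L_{\beta+1}$.

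\noindent\textbf{End of construction.}

\subsection{Verification}

\begin{lem}\label{l:iter}
Let $\alpha\le\kappa$.
\begin{enumerate}
\item[(i)] Let $r$ be a condition with generators in $\alpha\times\kappa$ and stratified relations. Suppose that each relation of $r$, say of stage $\beta$, is forced by a member of $\PP_\beta$ that $r\res\beta$ extends. Then $r\in\PP_\alpha$.
\item[(ii)] $\PP_\beta$ is a complete suborder of $\PP_\alpha$ for $\beta<\alpha$.
\item[(iii)] $\PP_\alpha$ is ccc.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By induction on $\beta\le\alpha$ we get $r\res\beta\in\PP_\beta$. In particular, if $r$ extends some members of $\PP_\alpha$ and its presentation is the union of theirs, then $r\in\PP_\alpha$.

(ii) If $p,q\in\PP_\beta$ have a common extension $r\in\PP_\alpha$, then $r\res\beta$ is a common extension in $\PP_\beta$. Given $p\in\PP_\alpha$, prolong it to be loose, and let $p^*$ be $p\res\beta$ with its margin raised by $1$. By (i), $p^*\in\PP_\beta$. By Lemma \ref{l:red} and (i), every $q\le p^*$ in $\PP_\beta$ is compatible with $p$ in $\PP_\alpha$.

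(iii) Use induction on $\alpha$. Given uncountably many conditions, we may assume that their sets of generators form a $\Delta$-system with root $Y$, and that they have the same length and the same labels on $Y$.

Let $\emptyset\ne B\subseteq Y$, and let $\beta<\alpha$ be the greatest stage in $B$. The poset $\PP_\beta$ is ccc and forces that $\bigvee B$ has countably many predecessors in $L_{\beta+1}$. So there are only countably many $c$ such that some member of $\PP_\beta$ forces $c\le\bigvee B$.

Thinning out again, we may therefore assume that our conditions all have the same relations $(c,B)$ with $B\subseteq Y$. Now any two of them satisfy the hypothesis of Lemma \ref{l:amalg}(ii). By (i) they are compatible in $\PP_\alpha$.
\end{proof}

\begin{thm}\label{t:con}
If $\kappa=\kappa^{<\kappa}$ is regular and uncountable, then the ccc poset $\PP_\kappa$ forces that $\cc=\kappa$ and that every locally countable usl of size at most $\cc$ is isomorphic to an initial segment of $\D$.
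\end{thm}
\begin{proof}
Let $\G$ be generic for $\PP_\kappa$. We check the hypotheses of Lemma \ref{l:emb} for $L_\kappa$. By Lemmas \ref{l:amalg}(i) and \ref{l:iter}(i), lengths are unbounded in $\G$ and every generator occurs. If $p\in\G$ then $p\res\beta\in\G\cap\PP_\beta$, so every relation that occurs is true.

Conversely let $(c,B)$ be true and of stage $\beta$. It is stratified, because $L_{\beta+1}$ is an ideal. Some $q\in\G\cap\PP_\beta$ forces it. By the same two lemmas, the conditions containing $(c,B)$ are dense below $q$. So $(c,B)$ occurs in $\G$.

Thus $L_\kappa$ is isomorphic to an initial segment of $\D$. In particular $\cc\ge\kappa$, and counting nice names gives $\cc=\kappa$.

Now let $L$ be any locally countable usl of size at most $\kappa$ in $V[\G]$. Write it as a continuous increasing union of ideals $I_\xi$, $\xi<\kappa$, each of size less than $\kappa$, with $I_0=\{0\}$. We build an increasing sequence of isomorphisms from the $I_\xi$ onto ideals of $L_\kappa$, taking unions at limits.

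Suppose $I_\xi$ has been mapped onto $J$. Let $(J,J')$ be a task that is a copy of $(I_\xi,I_{\xi+1})$ extending this map. Since $\kappa$ is regular and $\PP_\kappa$ is ccc, there is $\alpha<\kappa$ such that $J\subseteq L_\alpha$ and the task belongs to $V[\G\cap\PP_\alpha]$. It is considered at some stage $\beta\ge\alpha$. So the isomorphism extends to map $I_{\xi+1}$ onto an ideal of $L_{\beta+1}$. The union of these maps takes $L$ isomorphically onto an ideal of $L_\kappa$.
\end{proof}

\section{The Open Coloring Axiom}\label{s:OCA}

We use OCA in the form due to Todor\v{c}evi\'c \cite{Tod}, which developed from \cite{ARS}. It says that an open graph on a separable metric space either has an uncountable clique, or its vertex set is a countable union of independent sets. OCA follows from the Proper Forcing Axiom, is consistent with $\mathrm{MA}+\cc=\aleph_2$, and implies $\cc\ge\aleph_2$ \cite{Tod}.

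We identify an ideal $I$ of $\D$ with the set of reals and functions whose degrees lie in $I$. It is \emph{unbounded} if no single function eventually dominates all functions in $I$. For distinct $P,Q\in2^\omega$, $\Delta(P,Q)$ is the least argument at which they differ. A function from $2^\omega$ to itself is \emph{monotone} if it is nondecreasing or nonincreasing in the lexicographic order.

\subsection{Unbounded ideals}

\begin{lem}[OCA]\label{l:unb}
Suppose an ideal $I$ contains reals $P_r$ and $Q_r$ for $r\in2^\omega$, and $U_f$ for monotone $f$, such that
\[
Q_{f(r)}\le_TU_f\oplus P_r\quad\text{for all $r$ and $f$.}
\]
If the sets $\{P_r\mid r\in2^\omega\}$ and $\{Q_r\mid r\in2^\omega\}$ have size $\cc$, then $I$ is unbounded.
\end{lem}
\begin{proof}
Let $h:\omega\to\omega$ be given. Choose $R_0$ of size $\aleph_2$ on which $r\mapsto P_r$ is injective, and $R_1$ of size $\aleph_1$ on which $s\mapsto Q_s$ is injective. On $\{(P_r,Q_s)\mid r\in R_0,\ s\in R_1\}$, join $(P,Q)$ to $(P',Q')$ if
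\[
P\ne P',\quad Q\ne Q',\quad\text{and}\quad\Delta(P,P')>h(\Delta(Q,Q')).
\]
This graph is open.

Suppose the vertex set is a union of independent sets $H_i$, $i<\omega$. Each of the $\aleph_1$ sections $\{P\mid(P,Q_s)\in H_i\}$ has countably many isolated points. So some $P_r$, $r\in R_0$, is an isolated point of none of them. There are $s\ne s'$ such that $(P_r,Q_s)$ and $(P_r,Q_{s'})$ lie in the same $H_i$. Choose $P\ne P_r$, very close to $P_r$, with $(P,Q_{s'})\in H_i$. Then $(P,Q_{s'})$ is joined to $(P_r,Q_s)$, a contradiction.

So there is an uncountable clique. The corresponding set $H$ of pairs $(r,s)$ is the graph of an injective partial function. Apply OCA to $H$, joining two pairs if the function is increasing on them. Under either alternative we may shrink $H$ to an uncountable set on which the function is monotone. As the lexicographic order is complete, it extends to a total monotone $f$. Shrinking again, there is one $e$ such that $Q_s=\Phi_e(U_f\oplus P_r)$ for all $(r,s)\in H$.

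Choose $(r,s)\in H$ such that $Q_s$ is not isolated in $\{Q_{s'}\mid(r',s')\in H\}$. Let $u(n)$ be the use of the computation $\Phi_e(U_f\oplus P_r)(n)$; then $u\in I$. For infinitely many $n$ there is $(r',s')\in H$ with $\Delta(Q_s,Q_{s'})=n$. For such $n$, the oracles $P_r$ and $P_{r'}$ must differ below $u(n)$. So $u(n)>\Delta(P_r,P_{r'})>h(n)$.
\end{proof}

The next lemma is the permitting argument for array nonrecursive degrees \cite{DJS}. Here $+$ is addition mod $2$.

\begin{lem}\label{l:gen}
For each real $G$ there is a function $h$ with the following property. If $f$ is not eventually dominated by $h$, then for every $Y\in2^\omega$ there is $Z\le_Tf\oplus G\oplus Y$ such that $Z$ and $Z+Y$ are both $1$-generic relative to $G$.
\end{lem}
\begin{proof}
Let $W_e$ list the $G$-r.e.\ sets of binary strings. Choose $h(n)$ so that for all $e\le n$, if a string of length $n$ has an extension in $W_e$, then one is enumerated within $h(n)$ steps. We may assume that $f$ is increasing.

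Given $Z\res n$, requirement $(e,i)$, where $e\le n$ and $i\le1$, \emph{requires attention} if within $f(n)$ steps $W_e$ has enumerated an extension of $(Z+iY)\res n$, but no initial segment of it. The least such requirement acts, defining $Z(n)$ so that $Z+iY$ follows the first extension enumerated. If there is none, put $Z(n)=0$.

Once the earlier requirements have stopped acting, a requirement that acts continues with the same string until $Z+iY$ meets $W_e$, and then stops. So each acts finitely often. If every initial segment of $Z+iY$ has an extension in $W_e$, consider a large $n$ with $f(n)>h(n)$. At that point $(e,i)$ has been met or acts. So $Z+iY$ meets $W_e$.
\end{proof}

In particular every unbounded ideal contains a $1$-generic real.

We shall use a theorem of Lutz and Siskind \cite[Corollary 4.5]{LS}: \emph{if a set $A\subseteq2^\omega$ contains a perfect set, and every countable subset of $A$ has a Turing upper bound in $A$, then $A$ is cofinal in the Turing degrees.} In the next proof, the coding by columns of a generic is a simple form of a familiar method (see \cite{Shore}). The diagonalization is modelled on Veli\v{c}kovi\'c's treatment of countably many Borel liftings \cite{Vel}.

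\begin{pro}\label{p:onto}
If an unbounded ideal $I$ is isomorphic to $\D$, then $I=\D$.
\end{pro}
\begin{proof}
Let $j:\D\to I$ be an isomorphism. For a real $x$, write $j(x)$ for the image of its degree.

\emph{Step 1. There is a real $c$ such that, for all $x$, the members of $j(x)$ are arithmetical in $x\oplus c$.} Take a $1$-generic $G\in I$, with columns $G_n$. Take $f\in I$ not eventually dominated by the function that Lemma \ref{l:gen} gives for $G$. Choose $c_n$ with $G_n\in j(c_n)$ and $c^*$ with $f\oplus G\in j(c^*)$, and let $c=c^*\oplus\bigoplus_nc_n$.

Given $Y\in j(x)$, write $Y=Y_0+Y_1$, where $Y_0,Y_1\le_Tf\oplus G\oplus Y$ are $1$-generic relative to $G$. Then $G\oplus Y_i$ is $1$-generic \cite{Yu}, so $G_n\not\le_TY_i\oplus\bigoplus_{m\ne n}G_m$. Put
\[
V_i=\{\langle n,m\rangle\mid n\in Y_i\text{ and }m\in G_n\}.
\]
Then $G_n\le_TV_i$ iff $n\in Y_i$. As $V_i\le_Tf\oplus G\oplus Y$, we have $V_i\in j(v_i)$ for some $v_i\le_Tx\oplus c$. Hence $Y_i=\{n\mid c_n\le_Tv_i\}$ is arithmetical in $x\oplus c$, and so is $Y$.

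\emph{Step 2. $I$ contains a perfect set.} Suppose not. Let $\M$ be a countable transitive model of a sufficiently large finite part of ZFC, with $c\in\M$. Consider Cohen forcing over $\M$ for adding a sequence of reals $z=\langle z_n\mid n<\omega\rangle$. List its names for reals as $\dot y_n$, and its dense sets as $D_n$.

We build a generic $z$. Before step $n$ we have a generic tuple $z_0,\ldots,z_{n-1}$ and a finite condition on the other coordinates. Work over $\M_n=\M[z_0,\ldots,z_{n-1}]$. First extend the condition so as to ensure that $z$ meets $D_n$.

\emph{Case 1.} Some extension $q$ forces that $\dot y_n$ computes a real in $\M_n[z_n]-\M_n$. Extending $q$, we get a name $\dot w\in\M_n$, depending only on coordinate $n$, such that $q$ forces $\dot w\le_T\dot y_n$ and $\dot w\notin\M_n$. Take a perfect set of reals extending the $n$th coordinate of $q$, any two of which are mutually generic over $\M_n$. On this set the value of $\dot w$ is a continuous injective function, so its values form a perfect set. Choose $z_n$ so that the value is not in $I$, and keep the rest of $q$. This ensures that $\dot y_n[z]\notin I$.

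\emph{Case 2.} Otherwise. Choose $z_n$ generic over $\M_n$ and consistent with the condition, such that $j(z_n)$ has no member in $\M_n$. This excludes only countably many generic reals, since $j$ is injective. By Step 1, the members of $j(z_n)$ lie in $\M_n[z_n]-\M_n$. So we have ensured that $\dot y_n[z]$ does not compute them.

The sequence $z$ is generic over $\M$. By Step 1, some $\dot y_n[z]$ is a member of $j(z)$. It belongs to $I$ and computes the members of $j(z_n)$, contradicting both cases at step $n$.

\emph{Step 3.} Every countable subset of $I$ is bounded in $I$, because the same is true in $\D$. By the theorem of Lutz and Siskind, $I$ is cofinal. So $I=\D$.
\end{proof}

\subsection{The Theorem}

\begin{thm}\label{t:OCA}
Assume OCA.
\begin{enumerate}
\item[(i)] There is a locally finite lattice of size $\cc$ that is not isomorphic to an initial segment of $\D$.
\item[(ii)] No proper initial segment of $\D$ is isomorphic to $\D$.
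\end{enumerate}
\end{thm}
\begin{proof}
Let $f$ be monotone. Each map $r\mapsto f(r)\res n$ is monotone with finite range, so $f$ has only countably many discontinuities. Let $t_f$ be a real coding the values of $f$ at these points and at the eventually constant sequences. Then
\begin{equation}\label{e:mono}
f(r)\le_Tt_f\oplus r\quad\text{for all }r.
\end{equation}
Indeed, at a point of continuity we compute $f(r)\res n$ by searching for $\ell$ such that $f((r\res\ell)*0^\omega)$ and $f((r\res\ell)*1^\omega)$ agree below $n$. It also follows that there are just $\cc$ monotone functions.

(i) Take distinct symbols $p_r$ and $q_r$ for $r\in2^\omega$, and $u_f$ for monotone $f$. Let $L$ consist of the finite sets of symbols that contain $q_{f(r)}$ whenever they contain $u_f$ and $p_r$. Each finite set of symbols generates a finite set of this kind. So under inclusion $L$ is a locally finite lattice of size $\cc$, in which $\{q_{f(r)}\}\le\{u_f\}\vee\{p_r\}$.

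An ideal of $\D$ isomorphic to $L$ would be unbounded by Lemma \ref{l:unb}. By Lemma \ref{l:gen} it would contain a $1$-generic real. The columns of that real have infinitely many different degrees, contradicting local finiteness.

(ii) Let $j$ be an isomorphism from $\D$ onto an initial segment $I$. Choose $P_r=Q_r\in j(r)$ and $U_f\in j(t_f)$. By \eqref{e:mono} and Lemma \ref{l:unb}, $I$ is unbounded. By Proposition \ref{p:onto}, $I=\D$.
\end{proof}

\end{document}
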